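\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\F{{\mathcal F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}

\title[Random kernel matrices with measurable envelopes]
{The spectrum of random kernel matrices: universality for measurable envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15B52, 60B20}

\begin{document}

\begin{abstract}
We study $n\times n$ matrices with off-diagonal entries
$n^{-1/2}k_p(x_i^Tx_j/\sqrt p)$, where $x_i\in\R^p$ are iid isotropic vectors. Do and Vu
proved that the limiting spectrum is universal when $n\asymp p$, the coordinates are iid with
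all moments, and $k_p$ is uniformly approximable by polynomials. We prove universality for
every sequence of Borel functions $k_p$ satisfying a normalization, and in every polynomial
regime. The vectors may be log-concave, or may have iid coordinates whose law has a finite
fourth moment and is not carried by a set of Hausdorff dimension at most $1/2$. The exponents
$4$ and $1/2$ are both sharp. For square integrable envelopes, the Cheng--Singer law holds if
and only if Lindeberg's condition does.
\end{abstract}

\maketitle

\section{Introduction}

Let $x_1,\dots,x_n$ be independent copies of a random vector $x\in\R^p$ with $\E x=0$ and
$\E xx^T=I_p$, and put $\xi(x,y)=x^Ty/\sqrt p$. Given a Borel function $k=k_p:\R\to\R$, called
the \emph{envelope}, define
\begin{equation}\label{e.A}
A_{ij}=\begin{cases} n^{-1/2}\,k(\xi(x_i,x_j)), & i\ne j,\\ 0,& i=j.\end{cases}
\end{equation}
This is the $p$-dependent model of \cite{CS,DV}, where the vectors are written
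$X_i=x_i/\sqrt p$ and the envelope is $f(t,p)=n^{-1/2}k(\sqrt p\,t)$. Our subject is the
empirical spectral distribution $\rho_A$, or equivalently its Stieltjes transform
$m_A(z)=n^{-1}\Tr(A-z)^{-1}$, $\im z>0$. Throughout, $p\to\infty$ and $p^{1/C}\le n\le p^C$
for a constant $C$.

For $n\asymp p$ and a fixed smooth $f$, El Karoui \cite{EK} showed that only a linear part of
$f$ affects the limit. Cheng and Singer \cite{CS} let $f$ vary with $p$ and found a new
limiting law for Gaussian vectors. It is the free convolution of a Mar\v cenko--Pastur law and
a semicircle law \cite{FM}. Do and Vu \cite[Theorem 3]{DV} obtained the same law for iid
coordinates with all moments, and asked about dependent coordinates. The regimes
$n\asymp p^\ell$ were treated by Lu and Yau \cite{LY} for spherical and Gaussian vectors (see
also \cite{Mis}). Dubova, Lu, McKenna and Yau \cite{DLMY} proved universality in these regimes
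for iid coordinates with all moments and a fixed, piecewise continuous $k$ of polynomial growth.

In \cite{CS,DV,LY,DLMY} the envelope is approximated in $L^2$, uniformly in $p$, by polynomials
of bounded degree. In \cite{DV} this is the ``uniform convergence'' hypothesis. It excludes
envelopes that oscillate faster and faster, that live on rare events, or that have heavy tails.
One such example, the sparse geometric graph on the sphere, was analyzed by Cao and Zhu
\cite{CZ}. The purpose of this paper is to remove the hypothesis altogether. We also reduce the
number of moments to four and allow dependent coordinates.

\subsection{Universality}
Let $g$ denote a standard Gaussian variable. The only assumption on the envelope is the
normalization
\begin{equation}\label{e.norm}
\E\min\big(k(g)^2,\,n\big)=O(1).
\end{equation}
Two settings for $x=(x(1),\dots,x(p))$ will be considered.

(I) \emph{The independent setting.} Assume that
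\begin{equation}\label{e.four}
\begin{cases}
\text{the coordinates $x(l)$ are independent, and the variables}\\
\text{$x(l)^4$ are uniformly integrable over $l$ and $p$.}
\end{cases}
\end{equation}
Assume also that there are $\alpha>1/2$ and a nonzero compactly supported measure $\sigma$ on
$\R$, both independent of $p$, such that
\begin{equation}\label{e.frostman}
\begin{cases}
\text{$\sigma(\mathcal I)\le C|\mathcal I|^\alpha$ for all intervals $\mathcal I$, and the law of $x(l)$}\\
\text{dominates $\sigma$ for $D_p$ values of $l$, where $D_p/\log p\to\infty$.}
\end{cases}
\end{equation}
For iid coordinates with a fixed law $\lambda$, \eqref{e.four} asks for a finite fourth moment.
Condition \eqref{e.frostman} holds if $\lambda$ has an absolutely continuous component. More
generally, it holds if $\lambda$ is not carried by a Borel set of Hausdorff dimension at most
$1/2$. Indeed, the set where $\sup_{r>0}r^{-\alpha}\lambda([u-r,u+r])=\infty$ has dimension at
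most $\alpha$ \cite[Proposition 4.9]{Fal}. So for some $\alpha>1/2$ this supremum is bounded on
a compact set of positive measure, to which we restrict $\lambda$.

(II) \emph{The Poincar\'e setting.} Assume that $x$ has a density bounded by $C^p$, and that
\begin{equation}\label{e.poincare}
\Var F(x)\le C_P\,\E|\nabla F(x)|^2\quad\text{for locally Lipschitz $F$,}\qquad C_P=p^{o(1)}.
\end{equation}
Every isotropic log-concave vector is in this setting. The density bound is the slicing theorem
of Klartag and Lehec \cite{KL}, and $C_P=O(\log p)$ by Klartag \cite{Kl}. The recent bound
$C_P=O(1)$ \cite{BKL} is not needed.

\begin{theorem}\label{t.main}
Assume \eqref{e.norm}, and let $x$ be in setting {\rm (I)} or {\rm (II)}. Let $A^{G}$ be
defined by \eqref{e.A} with the same envelope and standard Gaussian vectors. Then for every $z$
with $\im z>0$,
\[
m_A(z)-m_{A^G}(z)\to0\quad\text{a.s.}
\]
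\end{theorem}

\subsection{The limiting distribution}
Let $h_j$ be the Hermite polynomials, orthonormal for the law of $g$, and let $N_j=p^j/j!$.
After passing to a subsequence, there are an integer $\ell\ge1$ and $\beta\in[0,\infty)$ with
\begin{equation}\label{e.regime}
n/p^{\ell-1}\to\infty,\qquad n/N_\ell\to\beta^2.
\end{equation}
Define
\[
a_j=\E\big[k(g)1_{\{|k(g)|\le\sqrt n\}}h_j(g)\big],\qquad P=\sum_{j=0}^\ell a_jh_j.
\]
The $a_j$ are bounded by \eqref{e.norm}. Let $W$ be the symmetric matrix with zero diagonal and
$W_{ij}=n^{-1/2}(k-P)(g_{ij})$, where the $g_{ij}=g_{ji}$, $i<j$, are iid copies of $g$,
independent of the vectors. Thus $W$ has independent entries above the diagonal, and does not
involve the law of $x$.

\begin{theorem}\label{t.limit}
Assume the hypotheses of Theorem~\ref{t.main} and \eqref{e.regime}. Suppose that $a_\ell\to a$
and $\E m_W\to m_0$ on the upper half plane. Then $m_A(z)\to m(z)$ a.s., where $m$ is the unique
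Stieltjes transform of a measure of mass at most $1$ satisfying
\begin{equation}\label{e.subord}
m(z)=m_0\Big(z+\frac{a^2m(z)}{1+a\beta m(z)}\Big).
\end{equation}
\end{theorem}

The convergence of $a_\ell$ and $\E m_W$ always holds along a subsequence. The measures behind
$m$ and $m_0$ have the same mass, and $\rho_A$ converges weakly when this mass is $1$. For
example, take $k=\sqrt n\,1_{(\tau,\infty)}$ with $\P(g>\tau)=d/n$ and $d$ fixed. Then all
$a_j\to0$, so this geometric graph has the limiting spectrum of the Erd\H os--R\'enyi graph of
mean degree $d$. Similarly, the matrix with entries $1/(n\xi(x_i,x_j))$ has the limiting
spectrum of the heavy-tailed matrix with entries $1/(ng_{ij})$.

For square integrable envelopes we obtain the exact range of validity of the Cheng--Singer law.

\begin{corollary}\label{c.lindeberg}
Let $x$ be in setting {\rm (I)} or {\rm (II)} and assume \eqref{e.regime}. Suppose that
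\[
\E k(g)^2=O(1),\qquad \E k(g)h_\ell(g)\to a,\qquad \sum_{j\ge\ell}\big(\E k(g)h_j(g)\big)^2\to\nu .
\]
Then $\rho_A$ converges weakly a.s.\ to the law whose Stieltjes transform solves
\begin{equation}\label{e.CS}
-\frac1{m}=z+\frac{a^2m}{1+a\beta m}+(\nu-a^2)m
\end{equation}
if and only if
\begin{equation}\label{e.lindeberg}
\E\big[k(g)^21_{\{|k(g)|>\epsilon\sqrt n\}}\big]\to0\qquad\text{for every }\epsilon>0.
\end{equation}
\end{corollary}

When $p/n\to\gamma\in(0,\infty)$, \eqref{e.CS} is the equation of \cite{CS,DV}, whose
parameters are $\sqrt\gamma\,a$ and $\gamma\nu$. Every uniformly bounded sequence $k_p$
satisfies \eqref{e.lindeberg}.

\subsection{Arbitrary coordinate laws}
Condition \eqref{e.frostman} excludes discrete laws. It can be dropped if $k$ does not
oscillate at scales close to $p^{-1/2}$. Let $\omega(u)$ be the oscillation of $k$ on the open
interval with center $u$ and radius $p^{-1/2}\log^2p$.

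\begin{theorem}\label{t.discrete}
Suppose that $\E\min(\omega(g)^2,n)\to0$. Then Theorems~\ref{t.main} and~\ref{t.limit} and
Corollary~\ref{c.lindeberg} hold for every $x$ satisfying \eqref{e.four}.
\end{theorem}

This applies to the geometric graph above, for instance with Bernoulli vectors. It also applies
to polynomials of bounded degree with bounded coefficients, the case to which
\cite[Theorem 3]{DV} reduces by $L^2$ approximation.

\subsection{Sharpness}

\begin{proposition}\label{p.sharp}
The conclusion of Theorem~\ref{t.main} can fail for iid coordinates with a fixed law $\lambda$
in each of the following situations.
\begin{itemize}
\item[(a)] $n=p$, \eqref{e.norm} holds, and $\lambda$ has a bounded density and a finite $K$-th
moment, for any prescribed $K<4$.
\item[(b)] $n=p$, $|k|\le1$, and $\lambda$ is compactly supported with
$\lambda(\mathcal I)\le C_\alpha|\mathcal I|^\alpha$ for every $0<\alpha<1/2$.
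\item[(c)] $n=p$, $|k|\le1$, $|k'|=O(\sqrt p)$, and $\lambda$ is uniform on $\{\pm1\}$.
\item[(d)] $n=p^2$, $\lambda$ is uniform on an interval, and $k$ is affine but violates
\eqref{e.norm}.
\end{itemize}
\end{proposition}

So the exponents $4$ and $1/2$ cannot be lowered, the scale in Theorem~\ref{t.discrete} is
optimal up to the logarithm, and \eqref{e.norm} cannot be omitted.

\section{The general ideas}

A rough envelope cannot be approximated by polynomials in $L^2$. We show that the
\emph{integral operator} with kernel $k(\xi(x,y))$ can still be approximated in operator norm.
Hermite polynomials of degree $o(\log p)$ give an error smaller than any power of $p$. The
reason is that the operator with kernel $e^{it\xi}$ is very small for large $t$. This is the
only place where \eqref{e.frostman}, or the density bound in (II), is used.

We then compare $A$ with $S+W$, where $S$ is generated by $a_\ell h_\ell$, in the spirit of the
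equivalence principle of \cite{LY}. As in \cite{DV}, the comparison is a Lindeberg replacement.
However, we replace whole rows of $A$ instead of coordinates of the vectors, so $k$ is never
differentiated. Section~\ref{s.proofs} states four lemmas and deduces the theorems from them.
The three lemmas that depend on the law of $x$ are proved in Section~\ref{s.hermite}.

\subsection*{Notation}
Put $\Lambda=\log p$, $\eta=\im z$ and $\tr=n^{-1}\Tr$. Constants may depend on $z$. A quantity
is \emph{negligible} if it is $O(p^{-D})$ for every $D$. An event holds \emph{with overwhelming
probability} if its complement has negligible probability. We write $o_\P(1)$ for a variable
tending to $0$ in probability, and $\E_x$ for expectation in $x$ alone. Euclidean norms of
vectors and tensors are denoted by $|\cdot|$, operator norms by $\|\cdot\|$, and $L^q$ norms by
$\|\cdot\|_q$.

\subsection*{Standard facts}
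For symmetric matrices, $|m_A-m_{A'}|$ is at most $C\rank(A-A')/n$, and at most
$Cn^{-1/2}\|A-A'\|_F$, where $\|\cdot\|_F$ is the Frobenius norm \cite{BS}. Separating the
entries of $A-A'$ that exceed $1$ in modulus gives
\begin{equation}\label{e.perturb}
\frac1n\sum_{i,j}\E\min(|A_{ij}-A'_{ij}|^2,1)\to0\quad\Longrightarrow\quad\E|m_A-m_{A'}|\to0.
\end{equation}
Each of $A$, $W$ and $S+W$ is a function of the independent blocks $(x_i,(g_{ij})_{j>i})$, and
a block affects only one row and column. By the rank bound and Azuma's inequality,
\begin{equation}\label{e.conc}
m_A(z)-\E m_A(z)\to0\quad\text{a.s.},
\end{equation}
and likewise for the other two matrices (cf.\ \cite{CS,DV}).

Let $G$ be the resolvent of a real symmetric matrix with zero diagonal, and let $v$ be the
$i$-th column of the matrix. Let $G'$ be the resolvent of the minor without index $i$, padded
with zeros. The Schur complement formula gives
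\begin{equation}\label{e.schur}
G=G'-\frac{(e_i-G'v)(e_i-G'v)^T}{z+v^TG'v},\qquad \im(z+v^TG'v)=\eta\,(1+|G'v|^2).
\end{equation}

\subsection*{A truncation}
Under \eqref{e.four}, $\P(\max_l|x(l)|>p^{1/4})\to0$. Resample each vector for which this
happens until it does not. This changes $A$ by a matrix of expected rank $o(n)$. So in setting
(I) we take the $x_i$ to have the law $\mu$ of $x$ conditioned on $\max_l|x(l)|\le p^{1/4}$.
Under $\mu$ the coordinates are independent, \eqref{e.frostman} still holds, and
\begin{equation}\label{e.trunc}
\E x(l)=O(p^{-3/4}),\qquad \E x(l)^2=1+O(p^{-1/2}),\qquad \E x(l)^4=O(1).
\end{equation}
In setting (II), $\mu$ is the law of $x$ itself. From now on $x,y,y_1,y_2,\dots$ are independent
with law $\mu$, and $\xi=\xi(x,y)$. A kernel $K\in L^2(\mu\otimes\mu)$ is identified with its
integral operator on $L^2(\mu)$, whose Hilbert--Schmidt norm is $\|K\|_2$.

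\section{Proofs of the theorems}\label{s.proofs}

In Lemmas~\ref{l.local}--\ref{l.quad} we assume (I) or (II). Fix a constant $D$, and call a
Borel function $F$ on $\R^r$ \emph{moderate} if $|F(u)|\le p^D(1+|u|)^D$.

\begin{lemma}[Local limit theorem]\label{l.local}
Every fixed moment of $\xi$ is bounded. For fixed $r$ there are $c>0$ and a negligible
$\delta_p$ such that, with overwhelming probability in $y_1,\dots,y_r$, all moderate $F$ satisfy
\[
\big|\E_xF(\xi(x,y_1),\dots,\xi(x,y_r))-\E F(g_1,\dots,g_r)\big|
\le p^{-c}\,\E|F(g_1,\dots,g_r)|+\delta_p .
\]
Here $g_1,\dots,g_r$ are iid copies of $g$.
\end{lemma}

By a union bound, the estimate holds for all $r$-tuples of distinct sample vectors at once. It
also shows that $|\xi|\le\Lambda$ with overwhelming probability.

Let $\Pi_j$ be the orthogonal projection of $L^2(\mu)$ onto the polynomials of degree at
most~$j$.

\begin{lemma}[Operator approximation]\label{l.operator}
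{\rm (i)} For fixed $j$, $\|h_j(\xi)-N_j^{-1/2}\Pi_j\|_2\to0$.

{\rm (ii)} Fix $d$. Let $\kappa=\kappa_p$ be real and moderate, with $\E\kappa(g)^2=O(1)$ and
$\E\kappa(g)h_j(g)\to0$ for $j\le d$. Then there is a real symmetric kernel $R$ with
\[
\|\kappa(\xi)-R\|_2\to0,\qquad \|R\|=O(p^{-(d+1)/2}).
\]
\end{lemma}

For a kernel $K$ let $v[K]=n^{-1/2}(K(x,x_j))_j$. In the next two lemmas $M$ is a random complex
matrix with $\|M\|\le C$, and $(M,(x_j)_j)$ is independent of $x$. The conclusions are uniform
in $M$. In applications $x$ is one of the sample vectors, and its index is omitted from $v[K]$.
Since $\E|v[K]|^2\le\|K\|_2^2$,
\begin{equation}\label{e.bilinear}
\E\big|v[K]^TMv[K']\big|\le C\|K\|_2\|K'\|_2 .
\end{equation}

\begin{lemma}\label{l.quad}
Let $Q_1,Q_2$ be polynomials with bounded degrees and coefficients, and let
$F=v[Q_1(\xi)]^TMv[Q_2(\xi)]$. Then $\E|F-\E_xF|\to0$.
\end{lemma}

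\begin{lemma}\label{l.decouple}
Let $R,K$ be real symmetric kernels, bounded in $L^2$, with $n\|R\|\to0$ and
$\E\max_jv[R]_j^2\to0$. If $M$ has zero diagonal, then $v[R]^TMv[K]=o_\P(1)$.
\end{lemma}

\subsection{Proof of Theorems~\ref{t.main} and~\ref{t.limit}}
Assume the hypotheses of Theorem~\ref{t.limit}. Let $S$ be defined by \eqref{e.A} with envelope
$a_\ell h_\ell$. Section~\ref{s.swap} shows that
\begin{equation}\label{e.swap}
\E m_A-\E m_{S+W}\to0 .
\end{equation}
Section~\ref{s.subord} shows that every subsequential limit $m$ of $\E m_{S+W}$ satisfies
\eqref{e.subord}. Such limits exist by Helly's theorem. For large $\eta$, two solutions of
\eqref{e.subord} satisfy $|m-\tilde m|\le4a^2\eta^{-2}|m-\tilde m|$, so they coincide by
analyticity. With \eqref{e.conc}, this proves Theorem~\ref{t.limit}.

In Theorem~\ref{t.main}, every subsequence has a further subsequence to which
Theorem~\ref{t.limit} applies. Gaussian vectors are in setting (II), and $a,\beta,m_0$ do not
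depend on the law of $x$. Hence $\E m_A-\E m_{A^G}\to0$, and \eqref{e.conc} finishes the proof.
\qed

\subsection{Proof of \eqref{e.swap}: conversion from $A$ to $S+W$}\label{s.swap}
For $j<\ell$, the matrix $n^{-1/2}h_j(\xi(x_i,x_{i'}))$, diagonal included, has rank
$O(p^j)=o(n)$. Each of its diagonal entries is $o_\P(1)$. By the rank bound and
\eqref{e.perturb}, we may therefore replace $k$ by $a_\ell h_\ell+(k-P)$.

For $t=1,\dots,n$ in turn, replace the arguments $\xi(x_t,x_j)$, $j>t$, of $k-P$ by $g_{tj}$.
The final matrix is $S+W$, and the $t$-th replacement changes only row and column $t$.

Fix $t$. Write $x=x_t$, $\xi_j=\xi(x,x_j)$ and $g_j=g_{tj}$, where $j\ne t$. Let $\F$ be
generated by the variables $x_j$ and $g_{ij}$ with $i,j\ne t$. The resolvent $G'$ of the minor
is $\F$-measurable. Both before and after the replacement, column $t$ has the form
\[
v_j=n^{-1/2}\big(a_\ell h_\ell(\xi_j)+(k-P)(\zeta_j)\big),\qquad
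\zeta_j=\begin{cases}\xi_j,&j\in I,\\ g_j,&j\notin I,\end{cases}
\]
for a deterministic set $I$. By \eqref{e.schur},
\[
\Tr G'-\Tr G=\Psi(v):=\frac{1+v^TG'^2v}{z+v^TG'v},\qquad |\Psi(v)|\le1/\eta .
\]
It suffices to prove that $\E\Psi(v)$ is independent of $I$ up to $o(1)$. All estimates below
are uniform in $t$ and $I$.

Fix $\epsilon\in(0,1)$ and let $T=\{u:|k(u)|>\epsilon\sqrt n\}$. By \eqref{e.norm},
$\P(g\in T)\le C/(\epsilon^2n)$. Put $\kappa=k1_{T^c}-P$ and $J=\{j:\zeta_j\in T\}$, and split
$v=s+b$, where
\[
s_j=n^{-1/2}\big(a_\ell h_\ell(\xi_j)+\kappa(\zeta_j)\big),\qquad
b_j=n^{-1/2}k(\zeta_j)1_{\{j\in J\}}.
\]
The function $\kappa$ is moderate. By \eqref{e.norm} and H\"older's inequality,
\begin{equation}\label{e.kappa}
\E\kappa(g)^2\le C,\qquad |\E\kappa(g)h_j(g)|\le C\,\P(g\in T)^{1/4}\to0\quad(j\le\ell).
\end{equation}

\emph{Step 1: The large entries.} Let $\Phi$ be an $\F$-measurable random function on $\R^n$
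with $|\Phi|\le1$. We claim that $\E\Phi(b)$ is independent of $I$ up to $o(1)$, uniformly in
$\Phi$. By inclusion--exclusion,
\[
\Phi(b)=\sum_U1_{\{U\subset J\}}\Phi_U,\qquad
\Phi_U=\sum_{V\subset U}(-1)^{|U\setminus V|}\Phi(b1_V).
\]
Given $\F$, the term indexed by $U$ is a function of $(\zeta_j)_{j\in U}$, bounded by
$2^{|U|}1_{\{U\subset J\}}$. Fix $r$. For $|U|\le r$, Lemma~\ref{l.local} shows that its
expectation changes by $O(p^{-c}n^{-|U|})$ when $I$ is replaced by $\emptyset$. These changes
sum to $o(1)$.

The sum over $|U|>r$ vanishes if $|J|\le r$. Otherwise its modulus is at most
\[
1+\sum_{i\le r}2^i\binom{|J|}{i}\le 3^{r+1}\binom{|J|}{r+1},
\]
because $\binom{|J|}i\le\binom{|J|}{r+1}\binom{r+1}i$. By Lemma~\ref{l.local}, the right side
has expectation at most $(3C/\epsilon^2)^{r+1}/(r+1)!+o(1)$. Letting $r\to\infty$ proves the
claim.

\emph{Step 2: The cross terms.} We claim that
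\begin{equation}\label{e.cross}
|s^TG'b|+|s^TG'^2b|\le o_\P(1)\,|G'b| .
\end{equation}
For $|U|\le r$ let $s^U=s1_{U^c}$ and
$\Sigma_U=\E[1_{\{U\subset J\}}s^U(s^U)^T\mid\F]$. By Lemma~\ref{l.local} and \eqref{e.kappa},
with overwhelming probability all these matrices have diagonal entries $O(n^{-|U|-1})$ and
off-diagonal entries $o(n^{-|U|-1})$. Hence $\|\Sigma_U\|=o(n^{-|U|})$.

Let $\pi_U$ be the orthogonal projection onto the span of the real and imaginary parts of
$G'e_j$ and $G'^2e_j$, $j\in U$. It is $\F$-measurable and has rank at most $4|U|$. On the same
event,
\[
\E\big[1_{\{|J|\le r\}}|\pi_Js^J|^2\mid\F\big]\le4r\sum_{|U|\le r}\|\Sigma_U\|=o(1).
\]
Since $\E|J|=O(1)$, we get $|\pi_Js^J|=o_\P(1)$. For $j\in J$ we have
$\kappa(\zeta_j)=-P(\zeta_j)$, so $|s_j|=O(\Lambda^\ell/\sqrt n)$ with overwhelming probability.
Thus $|\pi_Js|=o_\P(1)$. Both $G'b$ and $G'^2b$ are fixed by $\pi_J$, and \eqref{e.cross}
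follows.

Steps 1 and 2 hold for every fixed $\epsilon$. They therefore hold, together with
\eqref{e.kappa}, for some sequence $\epsilon=\epsilon_p\to0$. We use this sequence from now on.

\emph{Step 3: The small entries.} Let $s^0=v[a_\ell h_\ell(\xi)]$ and
\[
\Sigma=\E_x[s^0(s^0)^T]+n^{-1}\E\kappa(g)^2\,I_n .
\]
This matrix is positive semidefinite, $\F$-measurable and independent of $I$. We claim that
every $\F$-measurable $M$ with $\|M\|\le C$ and with zero $t$-th row and column satisfies
\begin{equation}\label{e.small}
s^TMs=\Tr(\Sigma M)+o_\P(1).
\end{equation}

First let $M$ be diagonal. Apply Lemma~\ref{l.local} with $r\le2$, and \eqref{e.kappa}. With
overwhelming probability, both $\E[s^TMs\mid\F]$ and $\Tr(\Sigma M)$ equal
$(a_\ell^2+\E\kappa(g)^2)\tr M+o(1)$, and the conditional variance is
$O(p^{-c}+\epsilon^2+n^{-1})$. This gives \eqref{e.small}.

Now let $M$ have zero diagonal. Put $\kappa_1=\sum_{j\le2\ell}\E[\kappa(g)h_j(g)]h_j$, and write
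$s=s^0+s^1+s^2+s^3$ with
\[
s^1=1_Iv[\kappa_1(\xi)],\qquad s^2=1_Iv[(\kappa-\kappa_1)(\xi)],\qquad
s^3_j=n^{-1/2}\kappa(g_j)1_{\{j\notin I\}}.
\]
Expand $s^TMs$, absorbing the factors $1_I$ into $M$.

The vector $s^3$ is independent of everything else. Its entries are independent with variance
$O(1/n)$, and $|\E s^3|\to0$. By a second moment computation, all terms containing $s^3$ are
$o_\P(1)$.

For the remaining terms containing $s^2$, use Lemma~\ref{l.operator}(ii) with $d=2\ell$ and
\eqref{e.bilinear}. They allow us to replace $(\kappa-\kappa_1)(\xi)$ by a kernel $R$ with
$\|R\|=O(p^{-\ell-1/2})=o(1/n)$. Now $\kappa-\kappa_1$ is the sum of a function bounded by
$\epsilon\sqrt n$ and a polynomial with bounded coefficients. Hence $\E\max_jv[R]_j^2\to0$, and
these terms are $o_\P(1)$ by Lemma~\ref{l.decouple}.

By Lemma~\ref{l.quad}, all other terms may be replaced by their expectations in $x$. In those
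containing $s^1$, Lemma~\ref{l.operator}(ii) with $d=\ell$ lets us replace $\kappa_1(\xi)$ by a
kernel $R$ with $\|R\|=o(n^{-1/2})$. If $K$ is the other kernel and $RK$ is the operator
product, then
\[
\E\big|\E_xv[R]^TMv[K]\big|=\frac1n\E\Big|\sum_{i\ne j}M_{ij}(RK)(x_i,x_j)\Big|
\le C\sqrt n\,\|R\|\,\|K\|_2\to0,
\]
by Cauchy--Schwarz and $\|M\|_F\le C\sqrt n$. Only $\E_x(s^0)^TMs^0=\Tr(\Sigma M)$ is left. This
proves \eqref{e.small}.

\emph{Step 4: Conclusion.} Define
\[
\Psi_0(b)=\frac{1+\Tr(\Sigma G'^2)+b^TG'^2b}{z+\Tr(\Sigma G')+b^TG'b}.
\]
The denominator has imaginary part $\eta(1+\Tr(\Sigma G'G'^*)+|G'b|^2)$, so
$|\Psi_0|\le1/\eta$. By \eqref{e.cross} and \eqref{e.small}, the numerators of $\Psi(v)$ and
$\Psi_0(b)$ differ by $o_\P(1)(1+|G'b|)$, and so do the denominators. Since $\Psi$ is bounded,
$\Psi(v)-\Psi_0(b)=o_\P(1)$. Step 1, applied to $\Phi=\eta\Psi_0$, completes the proof of
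\eqref{e.swap}.\qed

\subsection{The spectrum of $S+W$}\label{s.subord}
We adapt the resolvent argument for deformed Mar\v cenko--Pastur laws (see \cite{BS}). Let
$G=(S+W-z)^{-1}$, work along a subsequence on which $\E\tr G\to m$, and put
\[
q_p=a^2\tr G+a\beta\tr(SG).
\]
This variable is bounded in $L^2$, since $\E\|S\|_F^2=O(n)$. Fix $i$. Let $s$ and $b$ now denote
the $i$-th columns of $S$ and $W$, let $v=s+b$ and $x=x_i$, and let $G'$ be as in
\eqref{e.schur}. We first show that
\begin{equation}\label{e.q}
\E|s^TG's-q_p|\to0.
\end{equation}
By Lemma~\ref{l.quad} it suffices to compute $\E_xs^TG's$. All errors in this paragraph are in
$L^1$. The diagonal of $G'$ contributes $a^2\tr G'+o(1)$ by Lemma~\ref{l.local}. In the
off-diagonal part, Lemma~\ref{l.operator}(i) lets us replace $h_\ell(\xi)$ by
$N_\ell^{-1/2}\Pi_\ell$. Since $\Pi_\ell^2=\Pi_\ell$, we obtain
\[
\frac{a_\ell^2}{nN_\ell}\sum_{j\ne j'}G'_{jj'}\Pi_\ell(x_j,x_{j'})
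=a_\ell\sqrt{n/N_\ell}\,\tr(SG')+o(1),
\]
by Lemma~\ref{l.operator}(i) again and Cauchy--Schwarz. Finally, $G-G'$ has rank one and bounded
norm. Replacing $G'$ by $G$ therefore costs $O((1+\|S\|_F)/n)$, and \eqref{e.q} follows.

Let $Y$ be a matrix with $\|Y\|\le C$ that depends only on $W$. By \eqref{e.schur},
\[
(SGY)_{ii}=s^TG'Ye_i-(s^TG's+s^TG'b)\,(GY)_{ii}.
\]
By Lemma~\ref{l.local}, $\|\E_xss^T\|=o(1)$ with overwhelming probability. So $\E|s^Te|^2\to0$
for every bounded vector $e$ determined by $W$ and $(x_j)_{j\ne i}$. We apply this to $G'Ye_i$
and to $G'b/|G'b|$. Also, \eqref{e.schur} gives $|Ge_i|\le C/(1+|G'v|)$, whence
$|G'b|\,|(GY)_{ii}|\le C(1+|s|)$. Using \eqref{e.q} and averaging over $i$, we get
\begin{equation}\label{e.trace}
\tr(SGY)=-q_p\tr(GY)+o_\P(1).
\end{equation}
With $Y=I_n$ this yields $q_p(1+a\beta m)=a^2m+o_\P(1)$. Either $m=0$ or $\im m>0$, so
$1+a\beta m\ne0$. Thus $q_p\to q:=a^2m/(1+a\beta m)$ in probability, and $\im q\ge0$.

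Now take $Y=(W-z-q)^{-1}$. Since $Y-G=Y(S+q)G$, \eqref{e.trace} gives $\tr Y-\tr G=o_\P(1)$.
Hence $m(z)=m_0(z+q)$, which is \eqref{e.subord}.\qed

\subsection{Proof of Corollary~\ref{c.lindeberg}}
We use the following theorem of Pastur \cite{Pas} (sufficiency) and Girko \cite{Gir}
(necessity). Consider symmetric matrices with iid entries $n^{-1/2}w_{ij}$ of mean $0$ and
variance $1$, whose law may depend on $n$. Their spectral distributions converge to the standard
semicircle law if and only if $\E w_{12}^21_{\{|w_{12}|>\epsilon\sqrt n\}}\to0$ for all
$\epsilon>0$.

In our case $a_j-\E k(g)h_j(g)\to0$, so $(k-P)(g)$ has mean $o(1)$ and variance $\nu-a^2+o(1)$.
As $P(g)$ has a bounded fourth moment, \eqref{e.lindeberg} holds for $k$ exactly when it holds
for $k-P$. So \eqref{e.lindeberg} is equivalent to $\E m_W\to m_{sc}$, where $m_{sc}$ is the
Stieltjes transform solving $-1/m_{sc}=z+(\nu-a^2)m_{sc}$. (If $\nu=a^2$, both statements hold.)

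If $\E m_W\to m_{sc}$, then \eqref{e.subord} becomes \eqref{e.CS}. Conversely, let $m_A$
converge to the solution $m$ of \eqref{e.CS}, and let $m_0$ be a subsequential limit of
$\E m_W$. By \eqref{e.subord} and \eqref{e.CS}, $m_0=m_{sc}$ on the range of the nonconstant
analytic function $z+a^2m/(1+a\beta m)$. Hence $m_0=m_{sc}$ everywhere.\qed

\subsection{Proof of Theorem~\ref{t.discrete}}
Append $\lceil\Lambda^2\rceil$ independent standard Gaussian coordinates to each vector. The new
vectors have dimension $p'=p+\lceil\Lambda^2\rceil$ and are in setting (I). Define $\xi'$ and
$A'$ from them, with the same $k$ and $n$. The truncation of the new vectors changes both $A$
and $A'$ by expected rank $o(n)$.

With overwhelming probability, $|\xi'|\le\Lambda$ and the appended coordinates contribute at
most $\Lambda^2/2$ to the inner product. In that case $|\xi-\xi'|<\Lambda^2/\sqrt p$. By
Lemma~\ref{l.local} for $\xi'$,
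\[
\E\min\big(|k(\xi)-k(\xi')|^2,n\big)\le2\,\E\min(\omega(g)^2,n)+o(1)\to0 .
\]
So $\E|m_A-m_{A'}|\to0$ by \eqref{e.perturb}. The quantities $\ell,\beta,a_j,W$ are the same for
$A$ and $A'$. Hence Theorem~\ref{t.limit} holds for $A$, and the other two statements follow
from it as before.\qed

\subsection{Proof of Lemma~\ref{l.decouple}}
We may assume that $M$ is real and $\|M\|\le1$. Put $u=v[R]$ and $u'=v[K]$. We use the standard
decoupling identity: $u^TMu'$ is four times the average, over all partitions $I\sqcup J$ of the
indices, of
\[
Z=\sum_{i\in I}u_ic_i,\qquad c_i=\sum_{j\in J}M_{ij}u'_j .
\]
Fix $H$, and let $\chi$ be the indicator that $\sum_{j\in J}u_j'^2\le H$ and
$\E_yR(x,y)^2\le H$. Outside an event of probability $O(1/H)$, $\chi=1$ for all partitions. It
thus suffices to show that $\E\chi Z^2\to0$, uniformly in the partition.

The terms $u_i^2c_i^2$ contribute at most $H\,\E\max_iu_i^2\to0$. As functions of $x$, the
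products $\chi c_ic_{i'}$ lie in the span $V$ of the bounded functions $\chi u'_ju'_{j'}$,
$j,j'\in J$. This space has dimension at most $n^2$ and depends only on $(x_j)_{j\in J}$. Let
$e$ run over an orthonormal basis of $V\subset L^2(\mu)$. By Cauchy--Schwarz,
\[
\Big|\E_x\chi\sum_{i\ne i'}u_iu_{i'}c_ic_{i'}\Big|^2
\le H^2\sum_{i\ne i'}\sum_e(\E_x\,e\,u_iu_{i'})^2 .
\]
Average over $x_i$ and then over $x_{i'}$. Since $e$ vanishes where $\chi=0$,
\[
\E_{x_i,x_{i'}}(\E_x\,e\,u_iu_{i'})^2\le n^{-2}\|R\|^2\,\E_{x,y}\,e(x)^2R(x,y)^2
\le n^{-2}\|R\|^2H.
\]
The right side of the previous display therefore has expectation at most $H^3n^2\|R\|^2\to0$.
\qed

\section{Some estimates for Hermite expansions}\label{s.hermite}

The next lemma lists all that is needed about $\mu$. It is proved in Section~\ref{s.data}.

\begin{lemma}\label{l.data}
In settings {\rm (I)} and {\rm (II)} there is $c>0$ such that the following hold for each fixed
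$r$ and all large $p$.
\begin{itemize}
\item[(i)] $\big\||x|^2/p-1\big\|_{\Lambda^3}\le p^{-c}$. Moreover, outside an event of
probability $e^{-\Lambda^3}$ in $y_1,\dots,y_r$,
\[
\Big|\E_x\prod_{i=1}^rh_{j_i}(\xi(x,y_i))\Big|\le p^{-c}\Lambda^{-d/10}
\quad\text{whenever }1\le d:=\sum_ij_i\le\Lambda^{3/2}.
\]
\item[(ii)] There is a kernel $0\le w\le1$ such that $\E(1-w)$ and
$\int_{|t|>\Lambda^{0.6}}|t|^r\|we^{it\xi}\|\,dt$ are negligible.
\item[(iii)] $\max_l\E x(l)^4\le p^{o(1)}$, and smooth bounded $F$ satisfy
\[
\Var F(x)\le p^{o(1)}\Big(\E|\nabla F(x)|^2+\sum_l\|\partial_l^2F\|_\infty^2\Big).
\]
\end{itemize}
\end{lemma}

We use the classical formulas
\begin{equation}\label{e.hermite}
e^{su-s^2/2}=\sum_j\frac{s^jh_j(u)}{\sqrt{j!}},\qquad
h_j(u)=\frac{\E(u+ig)^j}{\sqrt{j!}},
\end{equation}
and Gaussian hypercontractivity, $\|h_j(g)\|_q\le(q-1)^{j/2}$ for $q\ge2$.

\subsection{Expansion of $e^{it\xi}$}
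Let $j\le\Lambda^{3/2}$. The inequality $|\xi|\le|x||y|/\sqrt p$, Lemma~\ref{l.data}(i) and
\eqref{e.hermite} give the crude bound $\|h_j(\xi)\|_8\le p^j\le e^{\Lambda^{5/2}}$. By
H\"older's inequality, the exceptional event of Lemma~\ref{l.data}(i) then contributes at most
$e^{-\Lambda^3/5}$ to each of the next two estimates.

Taking $r=1$ gives $|\E h_j(\xi)|\le2p^{-c}\Lambda^{-j/10}$ for $j\ge1$. Taking $r=2$ bounds the
kernel of the square of the operator $h_j(\xi)$ by $\Lambda^{-j/5}$ in $L^2$. Consequently,
\begin{align}
|\E Q(\xi)-\E Q(g)|&\le p^{-c}\|Q(g)\|_2 &&\text{for polynomials with }\deg Q\le\Lambda^{3/2},
\label{e.poly}\\
\|h_j(\xi)\|&\le\Lambda^{-j/10}&&\text{for }1\le j\le\Lambda^{3/2}/2.\label{e.hnorm}
\end{align}
In particular $\|\xi\|_q\le C\sqrt q$ for even $q\le\Lambda^{3/2}$.

Set $L=\lfloor\Lambda/\sqrt{\log\Lambda}\rfloor$. Then $C^L=p^{o(1)}$ for every constant $C$,
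while $\Lambda^{-L/10}$ is negligible. Define
\[
\Theta_t=e^{-t^2/2}\sum_{j\le L}\frac{(it)^j}{\sqrt{j!}}\,h_j(\xi).
\]
This is the Fourier transform in $u$ of $\varphi(u)\sum_{j\le L}h_j(u)h_j(\xi)$, where $\varphi$
is the density of $g$. For fixed even $q$ and $j\le L$, \eqref{e.poly} and hypercontractivity
give $\|h_j(\xi)\|_q\le p^{o(1)}$. Since $|t|^j/\sqrt{j!}\le2^{j/2}e^{t^2/4}$,
\begin{equation}\label{e.Theta}
\|\Theta_t\|_q\le p^{o(1)}e^{-t^2/4}.
\end{equation}

We claim that
\begin{equation}\label{e.key}
\sup_{|t|\le\Lambda^{0.6}}\|we^{it\xi}-\Theta_t\|\quad\text{is negligible.}
\end{equation}
The factor $w$ may be dropped. Expand $e^{it\xi+t^2/2}$ in $t$, keeping the terms of degree less
than $J=\lceil\Lambda^{1.4}\rceil$. The $J$-th derivative is
$e^{it\xi+t^2/2}\,\E_g(i\xi+t+g)^J$. So the Taylor remainder, multiplied by $e^{-t^2/2}$, has
$L^2$ norm at most
\[
\frac{|t|^J}{J!}\big(\|\xi\|_{2J}+|t|+\|g\|_{2J}\big)^J\le(C\Lambda^{-0.1})^J,
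\]
which is negligible. The terms with $L<j<J$ are negligible in operator norm, by \eqref{e.hnorm}
and $e^{-t^2/2}|t|^j/\sqrt{j!}\le1$. This proves \eqref{e.key}.

\subsection{Proof of Lemma~\ref{l.local}}
The moment bounds were just proved. Given $\mathbf y=(y_1,\dots,y_r)$, let $\nu_{\mathbf y}$ be
the image of $\prod_iw(x,y_i)\,d\mu(x)$ under $x\mapsto(\xi(x,y_i))_i$. Put
\[
\psi_{\mathbf y}(u)=\E_x\prod_{i=1}^r\Big(\varphi(u_i)\sum_{j\le L}h_j(u_i)h_j(\xi(x,y_i))\Big).
\]
The Fourier transforms of $\nu_{\mathbf y}$ and $\psi_{\mathbf y}$ are
$\E_x\prod_j(we^{it_j\xi})(x,y_j)$ and $\E_x\prod_j\Theta_{t_j}(x,y_j)$. We claim that
$\E\int_{\R^r}|\hat\nu_{\mathbf y}-\hat\psi_{\mathbf y}|\,dt$ is negligible.

Where $\max_j|t_j|\le\Lambda^{0.6}$, exchange the factors one at a time. As a function of $y_j$,
the $j$-th difference is the operator $we^{it_j\xi}-\Theta_{t_j}$, transposed, applied to the
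product of the other factors. Its expected modulus is negligible by \eqref{e.key} and
\eqref{e.Theta}. Elsewhere, let $|t_j|$ be maximal. Then
$\E|\hat\nu_{\mathbf y}(t)|\le\|we^{it_j\xi}\|$ and
$\E|\hat\psi_{\mathbf y}(t)|\le p^{o(1)}e^{-|t|^2/4}$. Lemma~\ref{l.data}(ii) now gives the
claim.

By Markov's inequality and Fourier inversion, with overwhelming probability $\nu_{\mathbf y}$
has a density at negligible uniform distance from $\psi_{\mathbf y}$. Cauchy's estimate in
\eqref{e.hermite}, on the circle $|s|=\sqrt L$, gives $|h_j(u)|\le e^{\sqrt L|u|+L/2}$ for
$j\le L$. So outside the exceptional event of Lemma~\ref{l.data}(i),
\[
\Big|\frac{\psi_{\mathbf y}(u)}{\prod_i\varphi(u_i)}-1\Big|
\le p^{-c+o(1)}e^{\sqrt L\sum_i|u_i|}.
\]
Let $\mathcal C$ be the cube $\max_i|u_i|\le\Lambda^{1/2}(\log\Lambda)^{1/8}$. On $\mathcal C$
the right side is at most $p^{-c/2}$, and $\int_{\mathcal C^c}|\psi_{\mathbf y}|$ is negligible.
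Since $\int\psi_{\mathbf y}=1$, it follows that $1-\nu_{\mathbf y}(\mathcal C)$ is negligible.

The conditional law of $(\xi(x,y_i))_i$ is a probability measure that dominates
$\nu_{\mathbf y}$. Hence it differs negligibly in total variation from
$\nu_{\mathbf y}|_{\mathcal C}$. This proves the lemma for $F$ supported in $\mathcal C$. By
Cauchy--Schwarz, $(1+|u|)^D1_{\mathcal C^c}(u)$ has negligible expectation for
$u=(\xi(x,y_i))_i$ and for $u=(g_i)_i$. Markov's inequality in $\mathbf y$ then handles
$F1_{\mathcal C^c}$.\qed

\subsection{Proof of Lemma~\ref{l.operator}}
Let $j\le L$. We compare the trace, rank and Hilbert--Schmidt norm of $h_j(\xi)$, as in the
proof of Welch's bound \cite{Wel}. The operator $h_j(\xi)$ has its range in that of $\Pi_j$, and
$\rank\Pi_j\le\binom{p+j}{j}=N_j(1+O(j^2/p))$. By \eqref{e.poly},
$\|h_j(\xi)\|_2^2=1+O(3^jp^{-c})$. By \eqref{e.hermite} and Lemma~\ref{l.data}(i), the trace is
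\[
\E h_j(\xi(x,x))=N_j^{1/2}\,\E\Big(\frac{|x|^2}p+\frac{ig}{\sqrt p}\Big)^j
=N_j^{1/2}\big(1+O(p^{-c'})\big)
\]
for some $c'>0$. Therefore, for some $c''>0$ and uniformly in $j\le L$,
\begin{equation}\label{e.flat}
\|h_j(\xi)-N_j^{-1/2}\Pi_j\|_2^2
=\|h_j(\xi)\|_2^2-\frac{2\,\E h_j(\xi(x,x))}{N_j^{1/2}}+\frac{\rank\Pi_j}{N_j}\le p^{-c''}.
\end{equation}
This proves (i).

In (ii) we may assume, by Lemma~\ref{l.local}, that $\kappa$ is supported in
$[-\Lambda,\Lambda]$. Put $c_j=\E\kappa(g)h_j(g)$. For unit vectors $\phi_1,\phi_2\in L^2(\mu)$,
compare the image of $\phi_1(x)\phi_2(y)w\,d\mu\,d\mu$ under $\xi$ with the measure
\[
\varphi(u)\sum_{j\le L}h_j(u)\,\E[\phi_1(x)\phi_2(y)h_j(\xi)]\,du .
\]
Their Fourier transforms differ by at most $\|we^{it\xi}-\Theta_t\|$. The integral of this bound
is negligible, by \eqref{e.Theta}, \eqref{e.key} and Lemma~\ref{l.data}(ii). So the difference
of the two measures has a uniformly negligible density. Integrating $\kappa$ against it and
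dropping $w$, we see that
\[
R_0=\kappa(\xi)-\sum_{j\le L}c_jh_j(\xi)
\]
has negligible operator norm. Let $R=R_0+\sum_{d<j\le L}c_jN_j^{-1/2}\Pi_j$. The $c_j$ are
bounded, so $\|R\|=O(p^{-(d+1)/2})$. Finally $\|\kappa(\xi)-R\|_2\to0$, by \eqref{e.flat} and
because $c_j\to0$ for $j\le d$.\qed

\subsection{Proof of Lemma~\ref{l.quad}}
By linearity, let $Q_1,Q_2$ be fixed monomials. The variable $\xi$ converges to $g$ in
distribution, with bounded moments. By \eqref{e.bilinear}, it therefore suffices to prove the
lemma with $Q_1,Q_2$ replaced by fixed smooth functions of compact support. Put
$\Gamma=n^{-1}\sum_jx_jx_j^T$. Differentiating in $x$ gives
\[
|\nabla F|^2\le\frac{C\|\Gamma\|}p,\qquad |\partial_l^2F|^2\le\frac C{p^2n}\sum_jx_j(l)^4 .
\]
Also $\E\|\Gamma\|^2\le\E\Tr\Gamma^2\le C(p^2/n+p)$. By Lemma~\ref{l.data}(iii),
$\E|F-\E_xF|^2\le p^{o(1)}(n^{-1/2}+p^{-1/2})\to0$.\qed

\subsection{Proof of Lemma~\ref{l.data}}\label{s.data}
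We begin with two observations common to both settings. For $s\in\mathbb C^r$ put
$\theta=p^{-1/2}\sum_is_iy_i$ and
\[
\mathcal G(s)=\E_x\exp\Big(\theta^Tx-\frac12\sum_is_i^2\Big).
\]
By \eqref{e.hermite}, the expectations in (i) are the Taylor coefficients of $\mathcal G$ times
$\prod_i\sqrt{j_i!}\le\Lambda^{3d/4}$. Suppose that $\mathcal G$ agrees up to degree
$\Lambda^{3/2}$ with an entire function that is $1+O(p^{-1/5})$ on the polydisc
$\mathcal D=\{\max_i|s_i|\le\Lambda^{0.9}\}$. Then Cauchy's estimate gives the bound in (i).

Next, the operator norm is at most the Schatten $4$-norm. So for any law, with $x,x',y,y'$ iid
and $\tau$ real,
\begin{equation}\label{e.schatten}
\|e^{i\tau x^Ty}\|^4\le\E\,e^{i\tau(x-x')^T(y-y')}.
\end{equation}
In the proofs of (ii), $\tau=t/\sqrt p$.

\medskip
\noindent\underline{The independent setting.}

\emph{Proof of (i).} By \eqref{e.trunc} and Bernstein's inequality,
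$|y_i^Ty_j/p-\delta_{ij}|\le p^{-1/4}$ for all $i,j$, except with probability
$O(e^{-cp^{1/4}})$. Since $|x|^2\le p^{3/2}$, this gives the first assertion. On $\mathcal D$ we
have $|\theta(l)|\le r\Lambda^{0.9}p^{-1/4}$, hence $e^{|\theta(l)x(l)|}\le p^{o(1)}$. Taylor's
formula and \eqref{e.trunc} give
\[
\log\E_xe^{\theta(l)x(l)}
=\tfrac12\theta(l)^2+O\big(p^{-3/4}|\theta(l)|+p^{-1/4+o(1)}|\theta(l)|^2\big).
\]
Summing over $l$, we get $\mathcal G=1+O(p^{-1/5})$ on $\mathcal D$, outside the exceptional
event.

\emph{Proof of (ii).} The operator $e^{i\tau x^Ty}$ is a tensor product over the coordinates. By
\eqref{e.schatten} and \eqref{e.trunc}, there is $\tau_0>0$ such that each factor has norm at
most $(1-\tau^2)^{1/4}$ for $|\tau|\le\tau_0$. Thus $\|e^{it\xi}\|\le e^{-t^2/4}$ for
$|t|\le\tau_0\sqrt p$. This settles that range, for any $w$ with $\E(1-w)$ negligible.

Write $\sigma=\epsilon_0\sigma_1$, with $\sigma_1$ a probability measure. Let $\varrho(\tau)$ be
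the norm of the kernel $e^{i\tau uu'}$ on $L^2(\sigma_1)$. We recall the proof of the standard
uncertainty bound (cf.\ \cite{Dya})
\begin{equation}\label{e.fup}
\varrho(\tau)^2\le C|\tau|^{1-2\alpha},\qquad|\tau|\ge1 .
\end{equation}
Let $\phi$ be a unit vector in $L^2(\sigma_1)$ and let $\Phi$ be the Fourier transform of
$\phi\,d\sigma_1$. For $H\ge1$, a Gaussian weight and Schur's test give
\[
\int_{-H}^H|\Phi|^2\le CH\iint|\phi(u)\phi(u')|\,e^{-H^2(u-u')^2/2}\,d\sigma_1\,d\sigma_1
\le CH^{1-\alpha}.
\]
The same bound holds for $\Phi'$, since $\sigma_1$ has compact support. On a unit interval
$\mathcal I$ we have $\sup|\Phi|^2\le C\int_{\mathcal I}(|\Phi|^2+|\Phi'|^2)$ and
$\sigma_1(\mathcal I/\tau)\le C|\tau|^{-\alpha}$. Summing over unit intervals covering
$[-C|\tau|,C|\tau|]$ gives $\int|\Phi(\tau u)|^2d\sigma_1\le C|\tau|^{1-2\alpha}$, which is
\eqref{e.fup}.

As $\sigma_1$ has no atoms, the right side of \eqref{e.schatten} for $\sigma_1$ is less than $1$
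for $\tau\ne0$. It is also continuous in $\tau$. Since $\alpha>1/2$, we conclude that
$\varrho(\tau)\le(1+|\tau|)^{-c}$ for $|\tau|\ge\tau_0$, with some $c>0$.

Generate each of the $D_p$ coordinates in \eqref{e.frostman} as a mixture: with probability
$\epsilon_0$ it is \emph{marked} and drawn from $\sigma_1$. Let $w(x,y)$ be the conditional
probability, given $x$ and $y$, that at least $\epsilon_0^2D_p/2$ coordinates are marked in both
vectors. By Chernoff's bound, $\E(1-w)$ is negligible. Given the marks, the operator is again a
tensor product of contractions, and each doubly marked coordinate gives a factor of norm
$\varrho(\tau)$. Averaging over the marks with Cauchy--Schwarz,
\[
\|we^{it\xi}\|\le(1+|\tau|)^{-c\epsilon_0^2D_p/2},\qquad|\tau|\ge\tau_0 .
\]
Since $D_p/\Lambda\to\infty$, (ii) follows.

\emph{Proof of (iii).} Let $x^0$ be $x$ with $x(l)$ set to $0$, and let
$B_l=\|\partial_l^2F\|_\infty$. Then $F(x)=F(x^0)+x(l)\partial_lF(x^0)+O(x(l)^2B_l)$ and
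$|\partial_lF(x^0)|\le|\partial_lF(x)|+|x(l)|B_l$. So the variance of $F$ in $x(l)$ has
expectation $O(\E|\partial_lF|^2+B_l^2)$. The Efron--Stein inequality gives (iii).

\medskip
\noindent\underline{The Poincar\'e setting.}

\emph{Proof of (i) and (iii).} Let $q=\Lambda^3$. Let $\vartheta$ denote factors $p^{o(1)}$,
uniform in $d\le\Lambda^{3/2}$. The inequality \eqref{e.poincare} tensorizes and implies finite
exponential moments. Applied to $|F|^{q'/2}$, it gives
$\|F\|_{q'}^2\le\|F\|_{q'/2}^2+C_Pq'^2\||\nabla F|\|_{q'}^2$ for $q'\ge2$. By iteration and
Minkowski's inequality, polynomials in $\mathbf y=(y_1,\dots,y_r)\in\R^{rp}$ satisfy
\begin{equation}\label{e.Lq}
\|F-\E F\|_q\le\vartheta\Big(\sum_l\|\partial_lF\|_q^2\Big)^{1/2}.
\end{equation}
In particular $\|x(l)\|_q\le\vartheta$ and $\|y_i^Ty_j-p\delta_{ij}\|_q\le\vartheta\sqrt p$.
With \eqref{e.poincare}, this proves (iii) and the first assertion of (i).

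Let $M_d$ be the supremum of $\|\langle B,\mathbf y^{\otimes d}\rangle\|_q$ over tensors with
$|B|\le1$. We may take $B$ symmetric. For an independent copy $\mathbf y'$,
$|\E\mathbf y^{\otimes d}|^2=\E(\mathbf y^T\mathbf y')^d\le(\vartheta\sqrt p)^d$. So
\eqref{e.Lq} gives $M_d\le(\vartheta\sqrt p)^{d/2}+\vartheta dM_{d-1}$, and hence
\begin{equation}\label{e.Md}
M_d\le(\vartheta p^{1/4})^d .
\end{equation}

Let $\mathcal K_d$ be the $d$-th cumulant tensor of $x$. We bound it using Appell polynomials;
for their relation to the Poincar\'e constant, and for sharper log-concave bounds, see
\cite{BK,BKL}. Define symmetric tensors $\mathcal A_d(x)$ by
\[
\frac{e^{u^Tx}}{\E e^{u^Tx}}=\sum_d\frac{\langle\mathcal A_d(x),u^{\otimes d}\rangle}{d!}.
\]
For $d\ge1$ and symmetric $B$ this definition gives
\begin{gather*}
\E\mathcal A_d=0,\qquad
\partial_l\langle\mathcal A_d,B\rangle=d\,\langle\mathcal A_{d-1},B(e_l,\cdot)\rangle,\\
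\mathcal K_{d+1}(e_l,\cdot)=\E\,x(l)\mathcal A_d .
\end{gather*}
By \eqref{e.poincare} and induction, $\|\langle\mathcal A_d,B\rangle\|_2\le d!\,C_P^{d/2}|B|$.
Therefore $|\mathcal K_d|\le\vartheta^d\sqrt p$.

Given $\mathbf y$, the joint cumulants of order $d$ of the $\xi(x,y_i)$ are
$p^{-d/2}\langle\mathcal K_d,y_{i_1}\otimes\dots\otimes y_{i_d}\rangle$. By \eqref{e.Md}, their
$L^q$ norms are at most $\vartheta^dp^{1/2-d/4}\le(\vartheta p^{-1/12})^d$ for $d\ge3$. Apply
Markov's inequality. Outside an event of probability $e^{-\Lambda^3}$, all those with
$3\le d\le\Lambda^{3/2}$ are at most $p^{-d/13}$ in modulus, and the covariances are
$\delta_{ij}+O(p^{-1/4})$. The Taylor polynomial of $\log\mathcal G$ of degree
$\lfloor\Lambda^{3/2}\rfloor$ is then $O(p^{-1/5})$ on $\mathcal D$. Its exponential is the
required entire function.

\emph{Proof of (ii).} Take $w=1$. Let $\rho\le C^p$ be the density of $\mu$ and let $\hat\mu$ be
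its characteristic function. For $q\ge2$ and $1/q+1/q'=1$, Beckner's sharp Hausdorff--Young
inequality \cite{Bec} states that
\[
\int|\hat\mu|^q\le(2\pi)^p\big(q'^{\,q-1}/q\big)^{p/2}\|\rho\|_{q'}^q .
\]
The right side is at most $(2\pi)^p(e/q)^{p/2}\|\rho\|_\infty$. (Bobkov and Chistyakov \cite{BC}
use the inequality in this way to bound densities of sums.) The density of $x-x'$ is also at
most $C^p$. By \eqref{e.schatten} and H\"older's inequality,
\[
\|e^{it\xi}\|^4\le\E|\hat\mu(\tau(x-x'))|^2
\le\Big(C^p|\tau|^{-p}\int|\hat\mu|^q\Big)^{2/q}\le\Big(\frac{C_0}{q\tau^2}\Big)^{p/q}
\]
for a constant $C_0$. If $\tau^2\le eC_0/2$, choose $q=eC_0/\tau^2$, which gives the bound
$e^{-t^2/(eC_0)}$. Otherwise choose $q=2$, which gives $(C_0/2\tau^2)^{p/2}$ with
$C_0/2\tau^2<1/e$. These two bounds imply (ii).\qed

\section{Proof of Proposition~\ref{p.sharp}}

In this section the vectors are not truncated.

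(a) Fix $\max(K,2)<\tau<4$. Let $\lambda$ have variance $1$ and density
$c_1(c_2+|u|)^{-\tau-1}$. Put $b=p^{1/\tau}$ and $k(u)=\sqrt n\,1_{\{u>b^2/\sqrt p\}}$. The
threshold is a positive power of $p$. So \eqref{e.norm} holds, and $A^G=0$ with overwhelming
probability.

On the other hand, $A$ is the adjacency matrix of the graph in which $i\sim j$ when
$x_i^Tx_j>b^2$. By Bennett's inequality, for a small fixed $\epsilon>0$,
\[
\P\Big(\Big|\sum_lx_i(l)x_j(l)1_{\{|x_i(l)x_j(l)|\le\epsilon b^2\}}\Big|>\frac{b^2}2\Big)
\le2\Big(\frac{2ep}{\epsilon b^4}\Big)^{1/(2\epsilon)}=O(p^{-3}).
\]
So with probability $1-o(1)$, all these sums with $i\ne j$ are at most $b^2/2$ in modulus.

Call a pair $\{i,j\}$ \emph{special} if there is an $l$ such that $x_i(l),x_j(l)\in[2b,3b]$,
while all other coordinates of $x_i$ and $x_j$, and the $l$-th coordinates of all other vectors,
are at most $\epsilon b/3$ in modulus. For given $i,j,l$ this has probability at least
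$cp^{-2}$. Special pairs are disjoint and use distinct $l$, and their expected number is at
least $c'n$.

On the event above, each special pair is an edge, and no edge joins two different special
pairs. The corresponding principal submatrix has the eigenvalue $1$ once for each pair. By
interlacing, $\liminf\E\rho_A([1,\infty))>0$. Thus $\rho_A$ does not converge to $\delta_0$.

(b), (c) For odd integers $b,b'$ we have $bb'-1\equiv(b-1)+(b'-1)\pmod4$. Hence vectors
$b,b'\in\mathbb Z^p$ with odd coordinates satisfy
\begin{equation}\label{e.parity}
\cos\Big(\frac\pi2(b^Tb'-p)\Big)=\chi(b)\chi(b'),\qquad\chi(b)=\prod_l(-1)^{(b(l)-1)/2}.
\end{equation}
For $H_p\ge1$ let $k(u)=\cos\big(\frac\pi2(H_p^2\sqrt p\,u-p)\big)$. By the Riemann--Lebesgue
lemma and Corollary~\ref{c.lindeberg}, $\rho_{A^G}$ tends to the semicircle law of variance
$1/2$. For Bernoulli vectors and $H_p=1$, \eqref{e.parity} shows that $A+n^{-1/2}I_n$ has rank
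one. So $\rho_A\to\delta_0$, which proves (c).

For (b) we use a Cantor set of the classical Diophantine type (cf.\ \cite{Fal}). Start from
$[-1,1]$ with mass $M_0=1$, and let $\delta_0=1$. Given a rapidly increasing sequence $H_j$, put
$\delta_j=(jH_j)^{-2}$. The intervals of level $j$ are those of radius $\delta_j$, centered at
odd multiples of $1/H_j$, that lie in an interval of level $j-1$. Divide the mass of each
interval equally among its children. This defines a symmetric law $\lambda$.

An interval of level $j$ has mass at most $M_j:=CM_{j-1}/(H_j\delta_{j-1})$. Choose $H_j$ so
large that $M_j\le\delta_j^{1/2-1/j}$. If $\delta_j\le|\mathcal I|<\delta_{j-1}$ and
$\alpha<1/2$, then
\[
\lambda(\mathcal I)\le(H_j|\mathcal I|+2)M_j\le CM_{j-1}\frac{|\mathcal I|}{\delta_{j-1}}+2M_j
\le C_\alpha|\mathcal I|^\alpha .
\]
Let $b_i$ be the vector of odd integers nearest to $H_px_i$. Then
$H_p^2x_i^Tx_j=b_i^Tb_j+O(1/p)$. By \eqref{e.parity}, $A$ is within $O(1)$ in Frobenius norm of
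a rank one matrix, so again $\rho_A\to\delta_0$. Rescaling $\lambda$ to variance $1$ only
multiplies $H_p$ by a constant.

(d) Let $k(u)=\sqrt n\,(u-\sqrt p)$. Up to rank $p+1=o(n)$, $A$ is the diagonal matrix with
entries $(p-|x_i|^2)/\sqrt p$. So $\rho_A$ tends to the centered Gaussian law of variance
$\E x(1)^4-1$. This variance is $4/5$ for uniform coordinates and $2$ for Gaussian ones.\qed

\section{Concluding remarks}

Proposition~\ref{p.sharp} shows that the exponents in setting (I) are optimal, but we have not
characterized the coordinate laws for which Theorem~\ref{t.main} holds. The counterexamples in
(b) and (c) are arithmetic. A law of small dimension without such structure may still satisfy
Lemma~\ref{l.data}(ii), which is all that the proof needs in place of \eqref{e.frostman}.

In setting (II), the density bound is likewise used only for Lemma~\ref{l.data}(ii). We do not
know whether the Poincar\'e inequality alone implies Theorem~\ref{t.main}. Finally, our
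arguments discard perturbations of rank $o(n)$, so they give no information on extreme
eigenvalues.

\end{document}
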